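\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\ot}{\overline{t}}
\newcommand{\oq}{\overline{q}}
\newcommand{\os}{\overline{s}}
\numberwithin{equation}{section}
\begin{document}
\begin{center}
{\Large Isogonal Deformation of Discrete Space Curves\\
and Discrete Burgers--mKdV Hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct integrable isogonal deformations of discrete curves in the similarity geometry of
$\R^d$, for every $d\geq2$ and arbitrary angles. They are of two kinds. In the first, corresponding
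edges meet at a constant angle, and the motion obeys a coupled discrete Burgers--mKdV system. The
second fixes the edge directions and extends the discrete Burgers flow of Kajiwara, Kuroda and
Matsuura from the plane to space. We prove that these deformations commute and derive a hierarchy of
local flows. We also give a Pfaffian formula for curves carrying any number of solitons and shock
waves, and conditions under which the edge lengths stay positive for all times.
\end{abstract}

\section{Introduction}
Many soliton equations can be read as equations of motion of curves, and a good discretization of the
curve and of its motion yields a discrete equation which is again integrable \cite{BSbook}. On the
sphere and in Euclidean space this has been done for the mKdV, sine-Gordon and nonlinear
Schr\"odinger equations; see for example \cite{DS,IKMO}.

In the similarity geometry the invariant parameter of a curve is its turning angle. Chou and Qu showed
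that motions preserving this parameter lead to the Burgers hierarchy in the plane \cite{CQ1} and to
Burgers--mKdV hierarchies in higher dimensions \cite{CQ2}; see also \cite{QL}. Kajiwara, Kuroda and
Matsuura \cite{KKM} discretized the plane case by means of isogonal deformations, which keep the angle
at every vertex. Their flow was later used to define discrete log-aesthetic curves \cite{IJKMS}. To our
knowledge the discrete theory has remained planar. It rests on the fact that an isogonal deformation
turns all edges of a plane curve by the same rotation. This fails in space, where the edge directions
have a nonlinear dynamics of their own.

In this paper, we develop the discrete theory in every dimension. The results are as follows.
\begin{enumerate}
\item Isogonal deformations in which corresponding edges meet at a constant angle are governed by a
discrete Burgers--mKdV system, and in space this geometric condition forces the equations
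(Theorem \ref{thm:trans}).
\item The discrete Burgers flow of \cite{KKM} and its analogues of even order extend to $\R^d$
(Proposition \ref{prop:burgers}).
\item All these deformations commute, for arbitrary angles (Theorem \ref{thm:comm}). For constant angle
they are accompanied by infinitely many commuting local flows (Theorem \ref{thm:local}).
\item For constant angle and periodic directions, an infinite-dimensional cone of curves keeps positive
edge lengths for all times (Theorem \ref{thm:global}).
\item Curves with any number of solitons and shock waves are given, for arbitrary angles, by a formula
which contains no summation along the curve (Theorem \ref{thm:explicit}).
\end{enumerate}
The statements for arbitrary angles in 3 and 5 appear to be new in the plane as well. In \cite{KKM} the
commutativity of the non-autonomous flows is not considered, the position vector is summed only for
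constant angle, and positivity is secured one step at a time.

The equation for the directions alone is known. It describes Moutard nets in a sphere
\cite{Schief,BS}. For $d=3$ it is the equation of the Gauss map of a discrete $K$-surface \cite{BP}, and
a spherical form of the discrete bicycle transformation \cite{TT}. We also use the discrete Moutard
transformation \cite{NS} and its Pfaffian superposition \cite{Doliwa}. The edge lines of our curves form
line congruences in the sense of \cite{DSM}, and Lemma \ref{lem:pot}(2) is close to the description of
Laguerre isothermic nets in \cite{BS}. Our contribution is the coupling of these directions to the edge
lengths, the Burgers operator which commutes with it, and the resulting theory of curves.

Section \ref{sec:smooth} recalls the smooth flows that serve as a model. Section \ref{sec:discrete}
contains the discrete theory. The consistency of the Moutard equation and the construction of the local
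hierarchy are treated in the Appendices.

\section{Deformation of smooth curves}\label{sec:smooth}
Let $\gamma$ be a curve in $\R^3$ with Frenet frame $T,N,B$ and radius of curvature $q$. Let $x$ be the
integral of the curvature, and $k$ the ratio of torsion to curvature. With a prime for $\partial_x$, we
have
\[
\gamma'=qT,\quad T'=N,\quad N'=-T+kB,\quad B'=-kN .
\]
The similarity invariants are $k$ and $u=-q'/q$. Consider first the deformation
\[
\dot\gamma=\left(q''+\left(\tfrac32k^2-1\right)q\right)T-q'N+kqB .
\]
Differentiation in $x$ gives $\dot T=(\frac12k^2-1)N+k'B$. Hence $x$ is preserved, and
\begin{equation}\label{eq:smooth1}
\dot k=k'''+\tfrac32k^2k',\qquad \dot q=q'''+\tfrac32(k^2q)' .
\end{equation}
The second equation is the Cole--Hopf linearization of the third order Burgers equation
$\dot u=(u''-3uu'+u^3+\frac32k^2u-3kk')'$. Systems of this type go back to \cite{CQ2}. We also recall
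conference reports by Jikumaru, Kajiwara and Schief in which such smooth flows are used to extend
log-aesthetic curves to space.

Next we ask for a deformation which fixes $T$ and has the speed $-q$ along the principal normal. These
two conditions give
\begin{equation}\label{eq:smooth2}
\dot\gamma=(q'+kw)T-qN+wB,\qquad w'=kq,\qquad \dot q=q''+q+(kw)' .
\end{equation}
For a plane curve and $w=0$ this is the Burgers flow. In space it involves one integration.

\section{Isogonal deformation of discrete curves}\label{sec:discrete}
\subsection{Discrete curve}
Let $d\geq2$. A \emph{discrete curve} consists of points $\gamma_n\in\R^d$ and unit vectors $t_n$,
$n\in\Z$, such that
\[
\gamma_{n+1}-\gamma_n=q_nt_n,\qquad q_n\in\R,\qquad \kappa_n:=\angle(t_{n-1},t_n)\in(0,\pi).
\]
We call $t_n$ the \emph{directions} and $q_n$ the \emph{lengths}. Curves with the same directions form
a vector space. A curve is \emph{regular} if all $q_n>0$, and then $u_n=q_{n+1}/q_n$ is a similarity
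invariant. The data of a deformed curve carry a bar, and a deformation is \emph{isogonal} if
$\overline\kappa=\kappa$. We put $\nu_n=t_{n+1}-t_{n-1}$.

A \emph{potential} of $\gamma$ is a sequence $(W_n,s_n)\in\R^d\times\R$ with
\begin{equation}\label{eq:pot}
\gamma_n=W_{n-1}+s_nt_{n-1}=W_n+s_{n-1}t_n .
\end{equation}
It satisfies
\begin{equation}\label{eq:pot2}
q_n=s_{n+1}-s_{n-1},\qquad W_n-W_{n-1}=s_nt_{n-1}-s_{n-1}t_n .
\end{equation}
Every solution $s$ of the first equation gives a potential, so $s$ is determined by $\gamma$ up to the
addition of $c+c'(-1)^n$. Every solution of the second equation defines a curve by \eqref{eq:pot}.

\subsection{Isogonal deformation}
\subsubsection{Discrete Burgers--mKdV flow}
\begin{lemma}\label{lem:quad}
Let $t,t_1,t_2$ be unit vectors, $c_i=\ip{t}{t_i}$ and $c_1\neq c_2$. Put
\begin{equation}\label{eq:rule}
t_{12}=t+f(t_1-t_2),\qquad f=\frac{c_2-c_1}{1-\ip{t_1}{t_2}} .
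\end{equation}
Then $|t_{12}|=1$, $\ip{t_2}{t_{12}}=c_1$ and $\ip{t_1}{t_{12}}=c_2$. Each of the four vectors is
obtained from the other three by the same rule.
\end{lemma}
\begin{proof}
We have $|t_{12}|^2=1+2f(c_1-c_2)+2f^2(1-\ip{t_1}{t_2})=1$, and the two inner products follow directly
from \eqref{eq:rule}. Moreover $1-\ip{t}{t_{12}}=f(c_2-c_1)$. Therefore $t_2=t_1+f^{-1}(t-t_{12})$ is
the rule with base point $t_1$, and the other cases follow by symmetry.
\end{proof}

Let $a\in(0,\pi)$ differ from all $\kappa_n$. We choose $p_0\in\R$ and a unit vector $\ot_0$ with
$\ip{t_0}{\ot_0}=\cos a$, and solve the recursions
\begin{gather}
\ot_n-t_{n-1}=f_n(t_n-\ot_{n-1}),\qquad
f_n=\frac{\cos a-\cos\kappa_n}{1-\ip{t_n}{\ot_{n-1}}},\label{eq:mkdv}\\
p_{n+1}+f_np_n=q_n .\label{eq:p}
\end{gather}
By Lemma \ref{lem:quad} they can be solved for all $n\in\Z$, with $f_n\neq0$. We call
\begin{equation}\label{eq:trans}
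\og_n=\gamma_n+p_n(f_n\ot_{n-1}-t_{n-1})
\end{equation}
a \emph{transversal deformation} of $\gamma$ with angle $a$.

\begin{thm}\label{thm:trans}
\begin{enumerate}
\item A transversal deformation is isogonal. It has the directions $\ot_n$ and the lengths
\begin{equation}\label{eq:qbar}
\oq_n=f_{n+1}p_{n+1}+p_n .
\end{equation}
The lines of corresponding edges meet at the angle $a$, at the points
$F_n=\gamma_n+f_np_nt_n=\og_n+p_n\ot_n$.
\item If $\gamma$ and $\og$ are regular, then $u_n$ and $H_n=\oq_n/q_n$ satisfy the discrete Burgers
equation
\begin{equation}\label{eq:dburgers}
\begin{gathered}
\overline u_n/u_n=H_{n+1}/H_n,\\
(1-f_{n-1}f_n)\,u_{n-1}(H_n-f_{n+1})=(1-f_nf_{n+1})(1-f_{n-1}H_{n-1}).
\end{gathered}
\end{equation}
\item Conversely, let $\gamma\mapsto\og$ be an isogonal deformation of regular curves. Suppose that
corresponding edges cross at interior points $F_n$ at an angle $a$ independent of $n$, and that no
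quadrilateral $F_{n-1}\gamma_nF_n\og_n$ is planar. Then the deformation is transversal.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:quad}, $\ip{\ot_{n-1}}{\ot_n}=\cos\kappa_n$ and $\ip{t_n}{\ot_n}=\cos a$. By
\eqref{eq:mkdv} we may also write \eqref{eq:trans} as $\og_n=\gamma_n+p_n(f_nt_n-\ot_n)$, which is the
statement about $F_n$. Using this form at $n$ and \eqref{eq:trans} at $n+1$, we get
\[
\og_{n+1}-\og_n=(q_n-p_{n+1}-f_np_n)\,t_n+(f_{n+1}p_{n+1}+p_n)\,\ot_n .
\]
This proves (1). From \eqref{eq:p} and \eqref{eq:qbar} we obtain
\[
\oq_n-f_{n+1}q_n=(1-f_nf_{n+1})p_n,\qquad q_{n-1}-f_{n-1}\oq_{n-1}=(1-f_{n-1}f_n)p_n,
\]
and elimination of $p_n$ gives (2).

To prove (3), fix $n$ and write, with positive coefficients,
\[
\gamma_n-F_{n-1}=p\,t_{n-1},\quad F_n-\gamma_n=p't_n,\quad
\og_n-F_{n-1}=b\,\ot_{n-1},\quad F_n-\og_n=b'\ot_n .
\]
Let $P_\pm$ be the span of $t_{n-1}\pm\ot_n$ and $t_n\pm\ot_{n-1}$. The hypotheses on the angles say
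that $P_+\perp P_-$. The closing condition of the quadrilateral therefore splits into the two equations
\[
(p\mp b')(t_{n-1}\pm\ot_n)+(p'\mp b)(t_n\pm\ot_{n-1})=0 .
\]
The lower signs give $\dim P_-\leq1$. The quadrilateral is not planar, so $\dim(P_+\oplus P_-)=3$, and
hence $\dim P_+=2$ and $\dim P_-=1$. The upper signs now give $b'=p$ and $b=p'$. Thus
$\ot_n-t_{n-1}=(p'/p)(t_n-\ot_{n-1})$, with $t_n\neq\ot_{n-1}$. The inner product with $t_n$ shows that
$a\neq\kappa_n$ and $p'/p=f_n$. With $p_n=p$ we obtain \eqref{eq:mkdv}--\eqref{eq:trans}.
\end{proof}

We call \eqref{eq:mkdv} together with \eqref{eq:dburgers} the \emph{discrete Burgers--mKdV system}. The
next statement provides regular deformations with an explicit bound on the step.

\begin{prop}\label{prop:step}
Let $\gamma$ be regular, with $1-\ip{t_{n-1}}{t_{n+1}}\geq b>0$ and $q_{n-1}\leq Uq_n$ for all $n$.
Suppose that $0<\cos a-\cos\kappa_n\leq\lambda$ for all $n$, where $\lambda\leq b^2/8$ and
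$\lambda<b/(2U)$. Then $\gamma$ has a regular transversal deformation with angle $a$, whose edges cross
those of $\gamma$.
\end{prop}
\begin{proof}
Let $K_n$ be the compact set of unit vectors $v$ with $\ip{v}{t_n}=\cos a$ and $|v-t_{n-1}|\leq b/2$. It
contains a point of the arc from $t_n$ to $t_{n-1}$, because
$4\sin^2\frac{\kappa_n-a}2\leq2\lambda\leq b^2/4$. If $\ot_{n-1}\in K_{n-1}$, then
$0<f_n\leq2\lambda/b$ and $|\ot_n-t_{n-1}|\leq2f_n\leq b/2$, so that $\ot_n\in K_n$. By compactness,
\eqref{eq:mkdv} has a solution with $\ot_n\in K_n$ for all $n$. The series
$p_{n+1}=q_n-f_nq_{n-1}+f_nf_{n-1}q_{n-2}-\cdots$ solves \eqref{eq:p}. It is alternating, and the ratio
of consecutive terms is at most $2\lambda U/b<1$ in modulus. Hence all $p_n$ are positive, and Theorem
\ref{thm:trans}(1) applies.
\end{proof}

\subsubsection{Discrete Burgers flow}
Let $-1<z<1$. We write $D=\cR_z\gamma$ if $D$ is a curve with the same directions as $\gamma$ whose
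lengths $r_n$ satisfy
\begin{equation}\label{eq:R}
zr_n-\ip{D_{n+1}}{t_{n+1}}+\ip{D_n}{t_{n-1}}=q_n .
\end{equation}
Like an indefinite sum, $\cR_z$ is linear and determined only up to finitely many constants. The
\emph{discrete Burgers flow} and its analogues of higher order are
\begin{equation}\label{eq:burgersflow}
\og=\gamma+\delta\,\cR_z\gamma,\qquad \og=\gamma+\sum_{j=1}^{l}\delta_j\,\cR_z^{\,j}\gamma .
\end{equation}
They fix the directions and so are isogonal. For the first one,
$\overline u_n/u_n=H_{n+1}/H_n$ with $H_n=1+\delta r_n/q_n$.

\begin{prop}\label{prop:burgers}
\begin{enumerate}
\item If $z\neq\cos\kappa_n$ for all $n$, there is a unique $D=\cR_z\gamma$ for each $D_0\in\R^d$.
\item Let $\kappa_n=\epsilon$ and $\nu_n\neq0$ for all $n$, and let $z=\cos\epsilon$. Then the curves
$D=\cR_z\gamma$ form an affine space of dimension $d-2$, and
\begin{equation}\label{eq:r}
\ip{D_n}{\nu_n}=-q_n,\qquad r_n=\frac{2\left(q_{n+1}+\ip{D_n}{\nu_{n+1}}\right)}{|\nu_{n+1}|^2}.
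\end{equation}
\item If moreover $d=2$, then
\begin{equation}\label{eq:plane}
r_n=\frac{q_{n+1}-2q_n\cos\epsilon+q_{n-1}}{2\sin^2\epsilon}.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Since $D_{n+1}=D_n+r_nt_n$, equation \eqref{eq:R} is equivalent to each of
\[
\ip{D_n}{\nu_n}=(z-\cos\kappa_{n+1})r_n-q_n,\qquad \ip{D_{n+1}}{\nu_n}=(z-\cos\kappa_n)r_n-q_n .
\]
In case (1) these determine $D$ forwards and backwards. In case (2) they say that
$\ip{D_n}{\nu_n}=-q_n$ and $\ip{D_n}{\nu_{n-1}}=-q_{n-1}$. We have $\ip{t_n}{\nu_n}=0$ and
$\ip{t_n}{\nu_{n\pm1}}=\mp\frac12|\nu_{n\pm1}|^2\neq0$. Thus the two conditions on $D_0$ are independent,
and at each step in either direction exactly one value of $r_n$ meets the new condition. The forward
step gives \eqref{eq:r}. In the plane, $|\nu_n|=2\sin\epsilon$ and
$\nu_{n+1}=2\cos\epsilon\,\nu_n-\nu_{n-1}$, which gives \eqref{eq:plane}.
\end{proof}

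The first equation in \eqref{eq:r} prescribes the normal speed, as in \eqref{eq:smooth2}. By
\eqref{eq:plane}, for $d=2$ and $\delta=2\delta_m\sin^2\epsilon/\epsilon^2$ our flow is exactly the
discrete Burgers flow of \cite[\S3.2.2]{KKM}, with time step $\delta_m$. The autonomous flows of even
order in \cite{KKM} with $a_m=0$ act on $q$ by polynomials in the operator \eqref{eq:plane} with constant
term $1$, so they are contained in \eqref{eq:burgersflow}. We do not extend the other flows of \cite{KKM}
literally. In space their role is taken by the transversal deformations and by Theorem \ref{thm:local}.

\subsubsection{Commutativity and flows of higher order}
We work on a product of intervals of $\Z$, with coordinates $(n,m_1,\dots,m_M)$. A subscript $(i)$
denotes the unit shift in the $i$-th coordinate. A \emph{direction net} is a field of unit vectors $t$
which obeys \eqref{eq:rule} on every elementary quadrilateral, with $c_i=\ip{t}{t_{(i)}}\in(-1,1)$. By
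Lemma \ref{lem:quad}, $c_i$ depends only on the $i$-th coordinate. The components of $t$ solve the
\emph{Moutard equation}
\begin{equation}\label{eq:moutard}
Y_{(ij)}-Y=f_{ij}\left(Y_{(i)}-Y_{(j)}\right),\qquad f_{ij}=\frac{c_j-c_i}{1-\ip{t_{(i)}}{t_{(j)}}} .
\end{equation}
A direction net, and a solution $Y$ on it, are uniquely determined by their values on the coordinate
axes. These values are subject only to $|c_i|<1$ and $c_i\neq c_j$ (Lemma \ref{lem:cube}).

A \emph{potential} on a direction net is a pair $(W,s)$ with
\begin{equation}\label{eq:W}
W_{(i)}-W=s_{(i)}t-s\,t_{(i)}\qquad\text{for all }i .
\end{equation}
The sum of the right hand side around a quadrilateral is
$(s_{(ij)}-s)(t_{(i)}-t_{(j)})-(s_{(i)}-s_{(j)})(t_{(ij)}-t)$. Hence $W$ exists if and only if $s$ solves
\eqref{eq:moutard}, and it is then unique up to a constant vector. We put $h=\ip{W}{t}$. By
\eqref{eq:W},
\begin{equation}\label{eq:h}
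h_{(i)}=\ip{W}{t_{(i)}}+c_is_{(i)}-s .
\end{equation}

\begin{lemma}\label{lem:pot}
\begin{enumerate}
\item A potential on a direction net over $\Z\times\{0,1\}$ defines a curve $\gamma$ and a transversal
deformation $\og$. Every transversal deformation arises in this way, and the potential of $\gamma$, or
that of $\og$, can be prescribed.
\item For every potential, $h$ solves \eqref{eq:moutard}.
\item Let $(W,s)$ be a potential of $\gamma$. Then $D=\cR_z\gamma$ if and only if $D$ has a potential
$(W^D,s^D)$ with $zs^D-h^D=s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $p_n=s_n-\os_{n-1}$. The Moutard equation reads $\os_n-s_{n-1}=f_np_n$, and by \eqref{eq:pot2} it
is equivalent to \eqref{eq:p}. Further,
\[
\overline W_{n-1}+\os_n\ot_{n-1}=W_{n-1}+\os_{n-1}t_{n-1}+(\os_n-s_{n-1})\ot_{n-1}
=\gamma_n+p_n(f_n\ot_{n-1}-t_{n-1}),
\]
which is \eqref{eq:trans}. Conversely, for given $p$ the relation $\os_{n-1}=s_n-p_n$ is a bijection
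between the potentials of $\gamma$ and those of $\og$.

(2) We have $W_{(ij)}=W+s_{(i)}(t-t_{(ij)})+(s_{(ij)}-s)t_{(i)}$ and
$\ip{t}{t_{(ij)}}-1=f_{ij}(c_i-c_j)$. Therefore
\[
h_{(ij)}-h=f_{ij}\left\{\ip{W}{t_{(i)}-t_{(j)}}+(c_i-c_j)s_{(i)}+c_j(s_{(i)}-s_{(j)})\right\}.
\]
By \eqref{eq:h} the expression in braces is $h_{(i)}-h_{(j)}$.

(3) Take any potential of $D$ and put $\Phi=zs^D-h^D-s$. By \eqref{eq:pot},
$h^D_{n+1}-h^D_{n-1}=\ip{D_{n+1}}{t_{n+1}}-\ip{D_n}{t_{n-1}}$. So \eqref{eq:R} says that
$\Phi_{n+1}=\Phi_{n-1}$. Adding $c+c'(-1)^n$ to $s^D$ adds $(z+1)c+(z-1)c'(-1)^n$ to $\Phi$. As
$z\neq\pm1$, a $\Phi$ of period two can be made zero.
\end{proof}

\begin{thm}\label{thm:comm}
Let $\gamma$ be a discrete curve in $\R^d$. For $i=1,\dots,M$, let $\gamma^{ke_i}$ $(k\in\Z)$ be
successive transversal deformations with $\gamma^0=\gamma$ and with angles $a_i(k)$. Assume that
$a_i(k)\neq a_j(l)$ whenever $i\neq j$.
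\begin{enumerate}
\item These curves extend to a family $\gamma^m$, $m\in\Z^M$, in which $\gamma^{m+e_i}$ is a transversal
deformation of $\gamma^m$ with angle $a_i(m_i)$.
\item Let $z$ differ from all $\cos a_i(k)$. Every $D=\cR_z\gamma$ extends to a family
$D^m=\cR_z\gamma^m$ such that, for every $\delta$, the family $\gamma^m+\delta D^m$ again has the
property in (1).
\item Let $D'=\cR_{z'}\gamma$ and $D''=\cR_{z''}\gamma$ with $z'\neq z''$. Then
\[
\gamma+\delta'D'+\delta''D''+\delta'\delta''\,\frac{D'-D''}{z''-z'}
\]
is obtained from $\gamma+\delta'D'$ by the Burgers flow with parameters $(z'',\delta'')$, and from
$\gamma+\delta''D''$ by the Burgers flow with parameters $(z',\delta')$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Lemma \ref{lem:pot}(1), a potential of $\gamma$ extends to each coordinate plane $(n,m_i)$. We
extend $t$ and $s$ from the axes to $\Z^{1+M}$ by Lemma \ref{lem:cube}, and $W$ by \eqref{eq:W}. By
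uniqueness the extension agrees with the given data on those planes. It defines the required family.

(2) Choose $(W^D,s^D)$ on the $n$-axis so that $\Phi=zs^D-h^D-s$ vanishes there. By \eqref{eq:h}, the
condition $\Phi_{(i)}=0$ reads
\begin{equation}\label{eq:step}
(z-c_i)\,s^D_{(i)}=\ip{W^D}{t_{(i)}}-s^D+s_{(i)} .
\end{equation}
Together with \eqref{eq:W}, this continues $(W^D,s^D)$ along the $m_i$-axis with $\Phi=0$. The same
formulas serve in the negative direction, since \eqref{eq:W} is unchanged when an edge is reversed. Now
extend $(W^D,s^D)$ to a potential on the whole net. By Lemma \ref{lem:pot}(2), $\Phi$ solves
\eqref{eq:moutard}. It vanishes on the axes, and hence everywhere. Thus $D^m=\cR_z\gamma^m$. The last
assertion holds because potentials form a vector space.

(3) Subtracting the equations \eqref{eq:R} for $D'$ and $D''$, we find that $(D'-D'')/(z''-z')$ is both
$\cR_{z''}D'$ and $\cR_{z'}D''$. The claim follows by linearity.
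\end{proof}

By iterating (2) we obtain $\cR_z^{\,j}\gamma$ on the whole net, and hence a family $P(\cR_z)\gamma$ for
every polynomial $P$. The flows \eqref{eq:burgersflow} multiply $P$ by polynomials. They therefore
commute with each other and with the transversal deformations.

For constant angle there is also a hierarchy of local flows in continuous time. The proof is given in
Appendix \ref{app:local}.

\begin{thm}\label{thm:local}
On the curves in $\R^d$ with $\kappa_n=\epsilon$ and $\nu_n\neq0$ there are linearly independent,
mutually commuting isogonal vector fields $\partial_1,\partial_2,\dots$ with the following properties.
Put $\rho_n=2/|\nu_n|^2$. The velocity $\partial_j\gamma_n$ is linear in finitely many $q_k$, with
coefficients polynomial in finitely many $t_k$ and $\rho_k$. Each $\partial_j$, applied to both $\gamma$
and $D$, preserves the relation $D=\cR_z\gamma$. The first field is
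\begin{equation}\label{eq:first}
\begin{gathered}
\partial_1\gamma_n=\rho_nq_nt_{n-1}+\rho_{n-1}q_{n-1}t_n,\\
\partial_1t_n=\rho_n\nu_n,\qquad \partial_1q_n=\rho_{n+1}q_{n+1}-\rho_{n-1}q_{n-1}.
\end{gathered}
\end{equation}
\end{thm}

\begin{rem}\rm
For $d=3$, let $k_n$ be the tangent of half the signed turning angle of the spherical polygon $t$ at
$t_n$. Then $\rho_n=(1+k_n^2)/(2\sin^2\epsilon)$, and $t$ moves by the flow of Doliwa and Santini
\cite{DS}. After a rescaling of time, \eqref{eq:first} gives
\[
\dot k_n=(1+k_n^2)(k_{n+1}-k_{n-1}),\qquad
\dot q_n=(1+k_{n+1}^2)q_{n+1}-(1+k_{n-1}^2)q_{n-1}.
\]
Put $k_n=\epsilon k(x)/2$, $q_n=q(x)$ and $x=\epsilon n$. Formal Taylor expansion gives the translation
$2\epsilon\partial_x$ plus $\epsilon^3/3$ times the system \eqref{eq:smooth1}. We do not prove a
convergence theorem here.
\end{rem}

\subsection{Regularity for all times}
Let $\alpha\in(0,\pi)$ and $z=\cos\alpha$, where $z$ differs from all values of all $c_i$. A
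\emph{$z$-potential} is a potential $E=(W,s)$ with $h=zs$. By \eqref{eq:h} it satisfies
\begin{equation}\label{eq:eigen}
(z-c_i)\,s_{(i)}=\ip{W}{t_{(i)}}-s .
\end{equation}
The argument for Theorem \ref{thm:comm}(2) shows that there is exactly one $z$-potential with a given
value at one vertex, provided that $h=zs$ there. By Lemma \ref{lem:pot}(3), its curves satisfy
\begin{equation}\label{eq:eigenR}
\cR_{z'}\gamma=\frac{\gamma}{z'-z}\qquad(z'\neq z).
\end{equation}
We put $[E,E']=\ip{W}{W'}-ss'$, and call a nonzero $z$-potential with $[E,E]=0$ a \emph{spiral} with
angle $\alpha$. For $\alpha\neq\kappa$ in $(0,\pi)$, let
\[
V(\alpha,\kappa)=\left|\frac{\sin\frac{\alpha+\kappa}2}{\sin\frac{\alpha-\kappa}2}\right|>1 .
\]

\begin{lemma}\label{lem:spiral}
\begin{enumerate}
\item For a $z$-potential $E$ and a $z'$-potential $E'$ we have
\[
[E,E']_{(i)}-[E,E']=(z'-z)\left(s_{(i)}s'-s\,s'_{(i)}\right).
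\]
In particular, $[E,E]$ is constant.
\item For a spiral, $s$ never vanishes. On an edge with $c_i=\cos\kappa$, the ratio $s_{(i)}/s$ has the
sign of $\alpha-\kappa$, and its modulus lies between $V(\alpha,\kappa)^{-1}$ and $V(\alpha,\kappa)$.
\item For a spiral, $t$ and $t^*=W/s$ are the two layers of a direction net with one more coordinate.
The angle in the new coordinate is $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $W+s_{(i)}t=W_{(i)}+s\,t_{(i)}$, and likewise for $E'$. The inner product of these two equations
gives
\[
[E,E']_{(i)}-[E,E']=s'_{(i)}h-s'h_{(i)}+s_{(i)}h'-s\,h'_{(i)},
\]
which proves (1). If a spiral had $s=0$ at a vertex, then $W=0$ there, and so $E\equiv0$. Hence $t^*$ is
a unit vector with $\ip{t}{t^*}=\cos\alpha$. By \eqref{eq:eigen},
\[
\frac{s_{(i)}}{s}=\frac{1-\ip{t^*}{t_{(i)}}}{\cos\kappa-\cos\alpha}.
\]
Since $\cos(\alpha+\kappa)\leq\ip{t^*}{t_{(i)}}\leq\cos(\alpha-\kappa)$, we obtain (2). Finally,
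\eqref{eq:W} reads $t^*_{(i)}-t=-(s/s_{(i)})(t_{(i)}-t^*)$, which is the rule \eqref{eq:rule}. So $t^*$
is the layer which Lemma \ref{lem:cube} produces from its value at the origin.
\end{proof}

\begin{thm}\label{thm:global}
Let $t_n$ be directions with $\kappa_n=\epsilon$, $\nu_n\neq0$ and $t_{n+L}=Qt_n$ for some $L\geq1$ and
$Q\in\mathrm O(d)$. There is an $\eta>0$ with the following property. For every sequence
$a_m\in(\epsilon-\eta,\epsilon)$, $m\in\Z$, there is a direction net $t^m_n$ with $t^0_n=t_n$ and angles
$\epsilon$, $a_m$. On it, for each $\alpha\in(\epsilon,\epsilon+\eta)$, there is a spiral all of whose
curves $\gamma^m(\alpha)$ are regular.

The finite positive combinations of the families $\gamma^m(\alpha)$ form an infinite-dimensional cone of
regular motions. The cone is invariant under the Burgers flow with $z=\cos\epsilon$ and any $\delta>0$,
where $\cR_z$ is chosen as in \eqref{eq:eigenR}.
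\end{thm}
\begin{proof}
We describe a $z$-potential by $\Gamma=W+st$, so that $\ip{\Gamma}{t}=(1+z)s$. Equations \eqref{eq:W} and
\eqref{eq:eigen} become
\[
\Gamma_n=X_n\Gamma_{n-1},\qquad
X_n=I+\frac{(t_n+t_{n-1})\,{}^{\mathrm t}(t_n-t_{n-1})}{z-\cos\epsilon}.
\]
The map $(W_n,s_n)\mapsto(Q^{-1}W_{n+L},s_{n+L})$ acts on $z$-potentials by the matrix
$\mathcal M(z)=Q^{-1}X_L\cdots X_1$, and it preserves $[E,E]$. Hence an eigenvector with a real eigenvalue
$\Lambda$, $|\Lambda|>1$, is a spiral.

As $z\to\cos\epsilon$, the matrix $(\cos\epsilon-z)^L\mathcal M(z)$ tends to a matrix of rank one with
trace
\[
C=(-1)^L\prod_{n=1}^{L}\ip{t_{n+1}-t_n}{t_n+t_{n-1}}=\prod_{n=1}^{L}\tfrac12|\nu_n|^2>0 .
\]
So $\mathcal M(\cos\alpha)$ has a real eigenvalue $\Lambda(\alpha)\sim C(\cos\epsilon-\cos\alpha)^{-L}$
for $\alpha$ near $\epsilon$. Also $V(\alpha,\epsilon)\leq2/|\cos\epsilon-\cos\alpha|$. We can therefore
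choose $\eta$ so that $|\Lambda(\alpha)|>1$ for $0<|\alpha-\epsilon|<\eta$, and
\begin{equation}\label{eq:gap}
\Lambda(\alpha)>V(\alpha,\epsilon)^{L-1}\qquad\text{for }\epsilon<\alpha<\epsilon+\eta .
\end{equation}

Take the spiral belonging to $\Lambda(a_0)$ and put $t^1=W/s$. By Lemma \ref{lem:spiral}(3) this is a new
layer, and $t^1_{n+L}=Qt^1_n$. For $z\neq\cos a_0$, the $z$-potentials of the two-layer net restrict
isomorphically to each layer, so the matrices $\mathcal M(z)$ of the two layers are conjugate. By
continuity their characteristic polynomials agree at $z=\cos a_0$ too. Thus the construction can be
repeated for all positive and negative $m$, with the same $\eta$.

For $\alpha\in(\epsilon,\epsilon+\eta)$, extend the spiral belonging to $\Lambda(\alpha)$ to the whole
net, with $s^0_0>0$. By uniqueness, $s^m_{n+L}=\Lambda(\alpha)s^m_n$ everywhere. Since
$\alpha>\epsilon>a_m$, Lemma \ref{lem:spiral}(2) gives $s>0$ and $s^m_{n+1}/s^m_n\leq V(\alpha,\epsilon)$.
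The product of $L$ consecutive ratios is $\Lambda(\alpha)$, so by \eqref{eq:gap} each ratio exceeds $1$.
Hence $q^m_n=s^m_{n+1}-s^m_{n-1}>0$.

The cone is infinite-dimensional because $q_{n+L}/q_n=\Lambda(\alpha)$ takes infinitely many values. The
Burgers flow multiplies $\gamma^m(\alpha)$ by $1+\delta/(\cos\epsilon-\cos\alpha)>0$.
\end{proof}

We do not claim regularity for all times when the initial lengths are arbitrary. For such data we have
only the one-step statement of Proposition \ref{prop:step}.

\subsection{Explicit formula}
Let $\kappa_n,a_m\in(0,\pi)$ be arbitrary, with $\kappa_n\neq a_m$ for all $n,m$. We write
$\R^d=\mathbb C\oplus\R^{d-2}$, and define $\theta$ and $e(\alpha)$ on $\Z^2$ by $\theta^0_0=0$,
$e^0_0=1$ and
\begin{gather*}
\theta^m_n-\theta^m_{n-1}=\kappa_n,\qquad \theta^{m+1}_n-\theta^m_n=a_m,\\
\frac{e^m_n}{e^m_{n-1}}=\frac{\sin\frac{\alpha+\kappa_n}2}{\sin\frac{\alpha-\kappa_n}2},\qquad
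\frac{e^{m+1}_n}{e^m_n}=\frac{\sin\frac{\alpha+a_m}2}{\sin\frac{\alpha-a_m}2}.
\end{gather*}
Then $t=\exp(\mathrm i\theta)$ is a direction net. Substitution in \eqref{eq:W} shows that
\[
E(\alpha)=e(\alpha)\,\bigl(\exp\mathrm i(\theta-\alpha),\,1\bigr)
\]
is a $\cos\alpha$-potential, and so are $E(-\alpha)$ and $(v,0)$ for constant $v\in\R^{d-2}$. We have
$[E(\alpha),E(\alpha)]=0$ and $[E(\alpha),E(-\alpha)]=-2\sin^2\alpha$.

Let $N\geq0$ be even. Let $\alpha_1,\dots,\alpha_{N+K}\in(0,\pi)$ be distinct and different from all
$\kappa_n$ and $a_m$. In this subsection $i,j,k$ label the spirals $E_j=(W_j,s_j)$ given by
\begin{align*}
E_j&=A_jE(\alpha_j)+B_jE(-\alpha_j)+(v_j,0),\quad |v_j|^2=4A_jB_j\sin^2\alpha_j
&&(j\leq N),\\
E_k&=E(\alpha_k)&&(k>N),
\end{align*}
where $(A_j,B_j)\neq(0,0)$. The first $N$ spirals produce the solitons, and the others the shock waves.
Put
\[
\omega_{ij}=\frac{[E_i,E_j]}{\cos\alpha_j-\cos\alpha_i}\quad(i\neq j),\qquad \omega_{jj}=0,\qquad
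\Omega=(\omega_{ij})_{i,j\leq N}.
\]

\begin{thm}\label{thm:explicit}
The Pfaffian of $\Omega$ vanishes nowhere. Let $(\Omega^{ij})=\Omega^{-1}$, and put for $k>N$
\begin{equation}\label{eq:dressed}
\begin{gathered}
\widetilde t=t-\sum_{i,j\leq N}s_i\,\Omega^{ij}W_j,\qquad
\widetilde s_k=s_k-\sum_{i,j\leq N}s_i\,\Omega^{ij}\omega_{jk},\\
\widetilde W_k=W_k-\sum_{i,j\leq N}\omega_{ki}\,\Omega^{ij}W_j .
\end{gathered}
\end{equation}
Let $z_l\in(-1,1)$ differ from all $\cos\alpha_k$, and let the constants $C^l_k$ satisfy
$C_k^{l+1}=\bigl(1+\delta_l/(z_l-\cos\alpha_k)\bigr)C^l_k$. Then
\begin{equation}\label{eq:formula}
\gamma^{m,l}_n=\sum_{k=N+1}^{N+K}C^l_k
\left\{\widetilde W_k(n,m)+\widetilde s_k(n-1,m)\,\widetilde t(n,m)\right\}
\end{equation}
is a family of curves with the angles $\kappa_n$. The step $m\mapsto m+1$ is a transversal deformation
with angle $a_m$, and the step $l\mapsto l+1$ is the Burgers flow with parameters $(z_l,\delta_l)$.

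All these curves are regular if, for all $k>N$ and all $n,m,l$, we have $\alpha_k>\kappa_n$,
$\alpha_k>a_m$ and
\begin{equation}\label{eq:regular}
V(\alpha_k,\kappa_n)V(\alpha_k,\kappa_{n+1})>\prod_{j\leq N}V(\alpha_k,\alpha_j)^2,\qquad
C^l_k\prod_{j\leq N}(\alpha_k-\alpha_j)>0 .
\end{equation}
\end{thm}
\begin{proof}
We enlarge the skew table $\omega$ by two indices $0$ and $*$, putting $\omega_{0j}=s_j$,
$\omega_{j*}=W_j$ and $\omega_{0*}=t$. By Lemma \ref{lem:spiral}(3), the spiral $E_1$ defines a new layer
$t'=W_1/s_1$. The other spirals extend to this layer and remain spirals, by Lemma \ref{lem:spiral}(1).
Equation \eqref{eq:eigen} gives $s_j'=\omega_{1j}/s_1$. Together with \eqref{eq:W} and Lemma
\ref{lem:spiral}(1), this shows that the table of the new layer is
\[
\omega'_{0J}=\frac{\omega_{1J}}{s_1},\qquad
\omega'_{IJ}=\omega_{IJ}+\omega'_{0I}\,\omega_{0J}-\omega_{0I}\,\omega'_{0J}\qquad(I,J\neq0,1).
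\]
In particular $\omega_{12}=s_1s_2'\neq0$, by Lemma \ref{lem:spiral}(2). We repeat the step with $E_2'$.
It gives first
\[
\omega''_{0J}=\frac{\omega'_{2J}}{s_2'}=\omega_{0J}+\frac{s_1\omega_{2J}-s_2\omega_{1J}}{\omega_{12}} .
\]
Then $\omega''_{IJ}=\omega_{IJ}+(\omega''_{0I}-\omega_{0I})\omega'_{0J}
-\omega'_{0I}(\omega''_{0J}-\omega_{0J})$ for $I,J\neq0,1,2$. Both cases are contained in
\[
\omega''_{IJ}=\omega_{IJ}+\frac{\omega_{2I}\,\omega_{1J}-\omega_{1I}\,\omega_{2J}}{\omega_{12}}
\qquad(I,J\neq1,2).
\]
This is the Schur complement of the block with the indices $1,2$. After $N/2$ such double steps we reach
the Schur complement of $\Omega$, which is \eqref{eq:dressed}. The Pfaffian of $\Omega$ is the product of
the nonzero pivots. Thus $\widetilde t$ is a direction net with the angles $\kappa_n$ and $a_m$, and
$(\widetilde W_k,\widetilde s_k)$ is a spiral on it with angle $\alpha_k$. The assertions on the two
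steps follow from \eqref{eq:pot}, Lemma \ref{lem:pot}(1) and \eqref{eq:eigenR}.

For the regularity, fix $k$. Let $P=\prod_{j\leq N}V(\alpha_k,\alpha_j)$, and let $\sigma$ be the sign of
$\prod_{j\leq N}(\alpha_k-\alpha_j)$. The passage from $s_k=e(\alpha_k)>0$ to $\widetilde s_k$ consists
of $N$ lattice steps, with the angles $\alpha_1,\dots,\alpha_N$. Lemma \ref{lem:spiral}(2) therefore
gives $P^{-1}\leq\sigma\widetilde s_k/s_k\leq P$. Hence
\[
\sigma\left\{\widetilde s_k(n+1,m)-\widetilde s_k(n-1,m)\right\}\geq
s_k(n-1,m)\left\{\frac{V(\alpha_k,\kappa_n)V(\alpha_k,\kappa_{n+1})}{P}-P\right\}>0 .
\]
By \eqref{eq:pot2} and \eqref{eq:regular}, every term of \eqref{eq:formula} has positive lengths.
\end{proof}

Each expression in \eqref{eq:dressed} is a ratio of Pfaffians with the denominator
$\operatorname{Pf}\Omega$. If $B_1=0$, the first step only rotates the directions, so odd numbers of
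solitons are included. For $\kappa_n=\epsilon$, the first condition in \eqref{eq:regular} holds for any
given solitons once the $\alpha_k$, $k>N$, are close enough to $\epsilon$ from above. For $N=0$ we obtain
plane curves with $K$ shock waves and arbitrary angles.

\appendix
\section{Discrete Moutard equation}
The following lemma is known \cite{BS}. We include the computation, because we need it for $t$ and $Y$
together, and also over a field of formal series.

\begin{lemma}\label{lem:cube}
Let unit vectors $t$ and a function $Y$ be given on the coordinate axes. Suppose that $|c_i|<1$, and that
$c_i\neq c_j$ for any two edges on different axes. Then $t$ extends uniquely to a direction net, and $Y$
to a solution of \eqref{eq:moutard}.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:quad}, the system for $(t,Y)$ can be solved for any vertex of a quadrilateral, and it
keeps its form when this is done. A system on quadrilaterals which is consistent around a cube is
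consistent in every dimension \cite[\S2.1]{BS}. So we consider a cube with the directions $1,2,3$, and
put $\Sigma=f_{12}f_{23}+f_{23}f_{31}+f_{31}f_{12}$. We have
\[
t_{(12)}-t_{(13)}=f_{13}(t_{(3)}-t_{(1)})-f_{12}(t_{(2)}-t_{(1)}),\qquad
f_{ij}\,|t_{(i)}-t_{(j)}|^2=2(c_j-c_i).
\]
Expanding the square, we find
\[
|t_{(12)}-t_{(13)}|^2=2(c_3-c_2)\left(f_{13}-f_{12}+\frac{f_{12}f_{13}}{f_{23}}\right)
=-\frac{2(c_3-c_2)\,\Sigma}{f_{23}} .
\]
This is not zero, because $t_{(12)}$ and $t_{(13)}$ make different angles with $t_{(1)}$. Thus the
coefficient on the face through $t_{(1)}$ is $(f_{23})_{(1)}=-f_{23}/\Sigma$, and that face gives
\[
Y_{(123)}=\frac{f_{31}f_{12}Y_{(1)}+f_{12}f_{23}Y_{(2)}+f_{23}f_{31}Y_{(3)}}{\Sigma}.
\]
The same formula holds for $t$. It is invariant under cyclic permutations, so the three faces agree.
\end{proof}

\section{Local Burgers--mKdV hierarchy}\label{app:local}
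We prove Theorem \ref{thm:local} by the standard device of expanding a lattice direction in its
parameter. Let $\lambda=\cos a-\cos\epsilon$ be a formal variable, and write
$Y^\lambda_n=\overline Y_{n+1}$. For $Y=t$ and $Y=s$, the Moutard equation becomes
\begin{equation}\label{eq:formal}
Y^\lambda_n=Y_n+g_n\left(Y_{n+1}-Y^\lambda_{n-1}\right),\qquad
g_n=f_{n+1}=\frac{\lambda}{1-\ip{t_{n+1}}{t^\lambda_{n-1}}} .
\end{equation}
It has a unique power series solution with the constant term $Y_n$, namely
$Y^\lambda_n=Y_n+\lambda\rho_n(Y_{n+1}-Y_{n-1})+\cdots$. Each coefficient is a polynomial in finitely
many $t_k$, $s_k$ and $\rho_k$.

From \eqref{eq:formal} we get successively
\[
\ip{t^\lambda_n}{t_{n+1}}=\cos\epsilon+\lambda,\qquad
|t^\lambda_n|^2-1=g_n^2\left(|t^\lambda_{n-1}|^2-1\right),\qquad
\ip{t^\lambda_n}{t^\lambda_{n-1}}=\cos\epsilon .
\]
As $g_n=O(\lambda)$, the second equation forces $|t^\lambda_n|=1$. With $W^\lambda$ defined by
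\eqref{eq:W}, we obtain a formal isogonal transformation $\cB_\lambda=\mathrm{id}+O(\lambda)$ of curves
with potentials. Letting it act on functions by substitution, we define derivations $\partial_j$ by
\[
\log\cB_\lambda=\sum_{j\geq1}\lambda^j\partial_j .
\]

\emph{Locality.} By \eqref{eq:p} and \eqref{eq:trans},
\[
\gamma^\lambda_n=\gamma_{n+1}+p_{n+1}\left(g_nt^\lambda_{n-1}-t_n\right),\qquad
p_{n+1}=q_n-g_{n-1}q_{n-1}+g_{n-1}g_{n-2}q_{n-2}-\cdots .
\]
So $\cB_\lambda$ acts on the curves themselves, and each coefficient of $\gamma^\lambda_n-\gamma_n$ is
local and linear in $q$. The same is then true of $\partial_j\gamma_n$. The terms of first order give
\eqref{eq:first}.

\emph{Commutativity.} Let $\mu$ be a second variable. We have
$Y^\lambda_n-Y^\mu_n=(\lambda-\mu)U_n[Y]$, where $U_n[Y]$ is a power series with the constant term
$\rho_n(Y_{n+1}-Y_{n-1})$. The constant term of $|U_n[t]|^2$ is $2\rho_n\neq0$. The Moutard equation in
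the two new directions, shifted by two sites, therefore defines a power series
\[
Z_n=Y_{n+2}-\frac{2\,U_{n+1}[Y]}{|U_{n+1}[t]|^2}=Y_n+O(\lambda,\mu).
\]
At any given curve, the computation of Lemma \ref{lem:cube} is valid in the field of fractions of
$\R[[\lambda,\mu]]$. It shows that $Z$ solves \eqref{eq:formal} with the parameter $\mu$ and the data
$Y^\lambda$, and also with the parameter $\lambda$ and the data $Y^\mu$. By uniqueness, $\cB_\lambda$ and
$\cB_\mu$ commute on $t$ and $s$. They commute on $W$ because the right hand side of \eqref{eq:W} sums to
zero around each quadrilateral. Hence their logarithms commute, and $[\partial_i,\partial_j]=0$.

\emph{The Burgers operator.} The proof of Lemma \ref{lem:pot}(2) is algebraic, so $h$ also obeys
\eqref{eq:formal}. Thus $\cB_\lambda$ transforms $\Phi=zs^D-h^D-s$ linearly and homogeneously, and every
$\partial_j$ preserves the equation $\Phi=0$. By Lemma \ref{lem:pot}(3), it preserves the relation
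$D=\cR_z\gamma$.

\emph{Independence.} Take $t_n=\exp(\mathrm in\epsilon)$. Then $t^\lambda_n=\exp\mathrm i((n+1)\epsilon-a)$,
and $g_n=g=\lambda/(1-\cos(\epsilon+a))$ does not depend on $n$. With $S$ the shift in $n$, the operator
$\log\cB_\lambda$ acts on $q$ as $\log(1+gS)-\log(1+gS^{-1})$. Its coefficient of $\lambda^j$ is a
nonzero multiple of $S^j-S^{-j}$ plus terms of lower order. So the $\partial_j$ are linearly independent,
and Theorem \ref{thm:local} is proved. \qed

\begin{thebibliography}{99}
\bibitem{BP} A. Bobenko and U. Pinkall, Discrete surfaces with constant negative Gaussian curvature and
the Hirota equation, J. Differential Geom. {\bf 43} (1996) 527--611.
\bibitem{BS} A.I. Bobenko and Yu.B. Suris, Isothermic surfaces in sphere geometries as Moutard nets,
Proc. R. Soc. A {\bf 463} (2007) 3171--3193; arXiv:math/0610434.
\bibitem{BSbook} A.I. Bobenko and Yu.B. Suris, Discrete Differential Geometry: Integrable Structure
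(American Mathematical Society, Providence, RI, 2008).
\bibitem{CQ1} K.-S. Chou and C.-Z. Qu, Integrable equations arising from motions of plane curves,
Phys. D {\bf 162} (2002) 9--33.
\bibitem{CQ2} K.-S. Chou and C.-Z. Qu, Motions of curves in similarity geometries and Burgers-mKdV
hierarchies, Chaos Solitons Fractals {\bf 19} (2004) 47--53.
\bibitem{Doliwa} A. Doliwa, The B-quadrilateral lattice, its transformations and the algebro-geometric
construction, J. Geom. Phys. {\bf 57} (2007) 1171--1192.
\bibitem{DS} A. Doliwa and P.M. Santini, Integrable dynamics of a discrete curve and the Ablowitz-Ladik
hierarchy, J. Math. Phys. {\bf 36} (1995) 1259--1273.
\bibitem{DSM} A. Doliwa, P.M. Santini and M. Ma\~nas, Transformations of quadrilateral lattices,
J. Math. Phys. {\bf 41} (2000) 944--990.
\bibitem{IJKMS} J. Inoguchi, Y. Jikumaru, K. Kajiwara, K.T. Miura and W.K. Schief, Log-aesthetic curves:
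similarity geometry, integrable discretization and variational principles, arXiv:1808.03104.
\bibitem{IKMO} J. Inoguchi, K. Kajiwara, N. Matsuura and Y. Ohta, Discrete mKdV and discrete sine-Gordon
flows on discrete space curves, J. Phys. A: Math. Theor. {\bf 47} (2014) 235202.
\bibitem{KKM} K. Kajiwara, T. Kuroda and N. Matsuura, Isogonal deformation of discrete plane curves and
discrete Burgers hierarchy, arXiv:1511.04152.
\bibitem{NS} J.J.C. Nimmo and W.K. Schief, Superposition principles associated with the Moutard
transformation: an integrable discretization of a (2+1)-dimensional sine-Gordon system, Proc. R. Soc. A
{\bf 453} (1997) 255--279.
\bibitem{QL} C. Qu and Y. Li, Deformation of surfaces induced by motions of curves in higher-dimensional
similarity geometries, Methods Appl. Anal. {\bf 14} (2007) 273--286.
\bibitem{Schief} W.K. Schief, Isothermic surfaces in spaces of arbitrary dimension: integrability,
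discretization, and B\"acklund transformations---a discrete Calapso equation, Stud. Appl. Math.
{\bf 106} (2001) 85--137.
\bibitem{TT} S. Tabachnikov and E. Tsukerman, On the discrete bicycle transformation, Publ. Mat. Urug.
{\bf 14} (2013) 201--219.
\end{thebibliography}
\end{document}
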